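# Disordered solid to Bose-glass crossover in the two-dimensional Bose-Hubbard model with disorder and dipolar interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field studies of the disordered extended Bose-Hubbard model find a transition from a disordered solid (DS) to a Bose glass (BG) in two dimensions. We prove that in the full quantum model it is a crossover, and we determine its length scale. For soft-core bosons on an $L\times L$ lattice with disorder strength $D$, the normalized structure factor is at most $C/(D^{4/3}\ln L)$ at every nonzero wave vector, with high probability. This holds for any hopping, down to zero temperature, and for the untruncated dipolar repulsion. Conversely, at strong coupling and with truncated interactions, pinned checkerboard order survives up to $L=\exp(cD^{-4/3})$. The upper bound uses no correlation inequality. For translation-invariant spin systems in Gaussian on-site fields, it improves the known Imry-Ma rate from $(\ln\ln L)^{-1/4}$ to $(\ln L)^{-3/4}$.

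## I. Introduction

A random potential changes the phases of lattice bosons qualitatively, the best known example being the Bose glass [1]. Off-site repulsion adds checkerboard solids, and it is natural to ask what disorder does to them. Pebam *et al.* [2] studied this question for soft-core bosons with the dipolar interaction cut off at nearest or next-nearest neighbors. Using single-site and cluster Gutzwiller theory on a $50\times50$ lattice, they found a DS phase with a peak in the structure factor. They also found a DS-BG transition at which the peak disappears.

There is reason to doubt that such a peak survives in large systems. The potential acts as a random field on the checkerboard order, so the Imry-Ma argument [3] applies, and Monte Carlo results for hard-core bosons support it [4]. The argument was made rigorous for classical systems by Aizenman and Wehr [5], and for quantum systems with finite-dimensional sites by Aizenman, Greenblatt and Lebowitz [6]. It was recently adapted to the hard-core lattice gas [7]. The general theorems [5, 6] give no rate. They also need the interaction across the boundary of a square to be $O(L)$, whereas a $1/r^3$ tail gives $L\ln L$. This matters: for *ferromagnetic* $1/r^3$ couplings, order survives a weak random field [8].

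For general systems, the best rate we know is the $(\ln\ln L)^{-1/4}$ bound of Dario, Harel and Peled [9], for classical spins with Gaussian disorder. The sharp length $\exp[\Theta(D^{-4/3})]$ is known for the random-field Ising model [10, 11] and the random-bond Potts model [12]. Both upper bounds rely on monotonicity, which Ding and Wirth identify as the obstacle to treating the random-field Potts model [10]. No such monotonicity is known for hopping bosons.

In this work we remove the need for monotonicity and obtain three results.

1. The model has no Bragg peak at any $D>0$, with an explicit rate, even for the full dipolar interaction (Theorem 1).
2. At strong coupling the checkerboard is lost at the length $\exp[\Theta(D^{-4/3})]$ (Theorem 2).
3. A logarithmic rate holds for classical and quantum spin systems, including the random-field Potts model (Theorem 3).

We use a multiscale interface of the kind built in Refs. [10, 13]. The main new step is to draw it *independently* of the disorder and to imprint it through a weak auxiliary potential.

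Sec. II defines the model and proves three general estimates. Sec. III bounds the response of the free energy to a weak potential. The theorems are proved and discussed in Sec. IV, and Sec. V concludes.

## II. Theoretical methods

On an $L\times L$ square $\Lambda$, in units where the on-site repulsion is $U=1$, the Hamiltonian is

$$
H(h)=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+\mathrm{H.c.})+\sum_x\Big[\tfrac12n_x(n_x-1)-(\mu+h_x)n_x\Big]+\tfrac12\sum_{x\ne y}V(x-y)n_xn_y. \tag{1}
$$

Here $J\ge0$, the occupations are unbounded, and the $h_x$ are independent and uniform on $[-D,D]$. We allow two repulsive interactions:

- the $V_1$-$V_2$ model of Ref. [2], with $V_1\ge 0$ between nearest and $V_2\ge0$ between next-nearest neighbors;
- the full dipolar interaction $V(z)=V_1/|z|^3$.

The boundary condition is periodic (with $V$ periodized), open, or *pinned*. In the pinned case the sites outside $\Lambda$ are frozen in the checkerboard $n^+$, which has one boson on each even site, and they act through $V$ only. The other checkerboard is $n^-=1-n^+$.

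We fix an arbitrary $E_0$ and assume $J,V_1,V_2,|\mu|,D,T\le E_0$. Constants $C,c>0$ depend only on $E_0$ unless stated otherwise. Thermal averages are written $\langle\cdot\rangle$ and disorder averages $\mathbb E$. The pressure is $P(H)=T\ln\mathrm{Tr}\,e^{-\beta H}$ with $\beta=1/T$, and $P(h)=P(H(h))$ is convex in $h$. We work at $T>0$. All bounds are uniform in $T$ and pass to the ground state as $T\to0$.

### A. Characterization of phases

Solid order is measured by

$$
S(q)=L^{-4}\Big\langle\Big|\sum_xe^{iq\cdot x}n_x\Big|^2\Big\rangle,\qquad q\in\tfrac{2\pi}{L}\{0,\dots,L-1\}^2 .
$$

A perfect checkerboard has $S(\pi,\pi)=1/4$. The density wave, DS and supersolid phases all require $S(q)$ to stay positive as $L\to\infty$ for some $q\neq0$.

### B. Local moments

**Lemma 1.** *Take a Hamiltonian of the form (1) on any set of sites, with inhomogeneous couplings. Assume that the hoppings and chemical potentials are bounded by a constant, the on-site repulsions lie in $[\frac12,1]$, and $V\ge0$. Then $\langle n_x^2\rangle\le\nu^2$ for a constant $\nu$.*

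*Proof.* Let $x$ maximize $\langle n_x^2\rangle=M^2$. Compare the Gibbs state with the state obtained by emptying $x$. The entropy falls by at most the entropy of site $x$, which is at most $\langle n_x\rangle+1$. By the variational principle, the terms of $H$ containing $x$ have total mean at most $T(M+1)$. Using $V\ge0$ and $\pm(b_x^\dagger b_y+\mathrm{H.c.})\le n_x+n_y$, we get $M^2/4\le C(M+1)$. ∎

It follows that $0\le\partial P/\partial h_x\le\nu$. By the Peierls-Bogoliubov inequality, deleting the couplings between $x$ and $y$ changes $P$ by at most $C|x-y|^{-3}$. Thus isolating an $r\times r$ block changes $P$ by at most $Cr\ln r$, and switching the boundary condition changes it by at most $CL\ln L$.

### C. Fluctuations of diagonal observables

The next estimate converts pressure bounds into probability bounds. It applies Hölder's inequality in imaginary time, in the spirit of Ref. [14].

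**Lemma 2.** *Let $X$ be a function of the occupations, of at most linear growth, that changes by at most $2\chi_b$ when a boson hops across bond $b$. Let $\tau=\beta/M$ for an integer $M\geq 1$, and let $\tilde H$ be $H$ with hopping $Je^{\tau\chi_b}$ on each bond $b$. Then*

$$
\langle e^{\tau X}\rangle\le\exp\{\tau[P(\tilde H-X)-P(H)]\}. \tag{2}
$$

*Proof.* The Dyson expansion in $J$ writes each matrix element of $e^{-\tau H}$ in the occupation basis as a sum over paths with positive weights. A path with hops on $b_1,\dots,b_k$ satisfies $\frac12[X(0)+X(\tau)]\le X(\tau')+\sum_i\chi_{b_i}$ at every time $\tau'$. Integrating over $\tau'$ gives the entrywise inequality

$$
0\le e^{\tau X/2}e^{-\tau H}e^{\tau X/2}\le e^{-\tau(\tilde H-X)} .
$$

Hence $\mathcal B=e^{-\tau H/2}e^{\tau X}e^{-\tau H/2}$ obeys $\mathrm{Tr}\,\mathcal B^M\le\mathrm{Tr}\,e^{-\beta(\tilde H-X)}$. Hölder's inequality gives

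$$
\mathrm{Tr}(e^{\tau X}e^{-\beta H})=\mathrm{Tr}(\mathcal Be^{-(\beta-\tau)H})\le(\mathrm{Tr}\,\mathcal B^M)^{1/M}(\mathrm{Tr}\,e^{-\beta H})^{1-1/M},
$$

and (2) follows. ∎

### D. Cost of exchanging two states

Let $\rho^0,\rho^1$ be periodic Gibbs states for two bounded potentials. For $A\subset\Lambda$, exchange their marginals on $A$ to form

$$
\rho^{10}=\rho^1_A\otimes\rho^0_{A^c},\qquad\rho^{01}=\rho^0_A\otimes\rho^1_{A^c}.
$$

The energy cost is $\Delta(A)=\mathrm{Tr}\,H(0)(\rho^{10}+\rho^{01}-\rho^0-\rho^1)$. Let $|\partial A|$ be the number of nearest-neighbor bonds leaving $A$.

**Lemma 3.** *The average of $\Delta(A)$ over all translates of $A$ is at most $C|\partial A|$.*

The point is that a repulsive $1/r^3$ tail contributes its logarithm with a favorable sign, as is familiar from the theory of microemulsion phases [15].

*Proof.* Terms within $A$ or within $A^c$ cancel, and hopping across $\partial A$ contributes at most $C|\partial A|$. Put $d_x=n_x\otimes1-1\otimes n_x$. The interaction contributes $-\sum_{x\in A,\,y\notin A}V(x-y)\langle d_xd_y\rangle$, evaluated in $\rho^1\otimes\rho^0$. Its average over translates is $-\sum_{z\in\mathbb Z^2}V(z)K(z)\gamma(z)$, where

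$$
K(z)=L^{-2}\sum_x\langle d_xd_{x+z}\rangle=\sum_kK_k\cos k\cdot z,
$$

$$
\gamma(z)=\#\{x\in A:x+z\notin A\}=\sum_p\gamma_p(1-\cos p\cdot z).
$$

The momenta range over $(-\pi,\pi]^2$. The coefficients $K_k$ and $\gamma_p$ are nonnegative, because they are mean squared moduli of Fourier transforms. Also $\sum_kK_k\le2\nu^2$, and $\sum_p\gamma_p|p|^2\le C[\gamma(e_1)+\gamma(e_2)]\le C|\partial A|$.

With $\hat V(k)=\sum_{z\ne0}V(z)\cos k\cdot z$, the average equals

$$
\sum_{k,p}K_k\gamma_p\Big\{\tfrac12[\hat V(k+p)+\hat V(k-p)]-\hat V(k)\Big\}.
$$

It remains to bound the braces from above by $C|p|^2$. This is immediate for any function $V$ with $\sum_z|z|^2|V(z)|<\infty$. That covers the $V_1$-$V_2$ model and the difference $|z|^{-3}-(1+|z|^2)^{-3/2}$. For the remaining part of the dipolar interaction, Poisson summation gives

$$
\sum_z(1+|z|^2)^{-3/2}e^{ik\cdot z}=2\pi\sum_{j\in\mathbb Z^2}e^{-|k+2\pi j|}.
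$$

Since $|k|$ is convex and 1-Lipschitz, the second derivative of $e^{-|k|}$ along any line is at most $e^{-|k|}$, as a distribution. Summing over $j$ gives the required bound. ∎

## III. Multiscale bound on the response

In this section the boundary condition is periodic, so $\bar n=\mathbb E\langle n_x\rangle$ does not depend on $x$. Define

$$
G(v)=P(v)-\bar n\sum_xv_x,\qquad\Phi(u)=\mathbb E[G(h+u)-G(h)],\qquad m(t)=\max_{\|s\|_\infty\le1}\frac{\Phi(ts)}{tL^2}.
$$

We have $|\partial_xG|\le\nu$, and $\Phi$ is convex with $\Phi(0)=0$ and $\nabla\Phi(0)=0$. So $m$ is nondecreasing on $(0,1]$ and $0\le m\le\nu$. It measures the largest order that a potential of strength $t$ can induce.

**Proposition 4.** *For $L^{-1/2}\le t\le\frac12$,*

$$
m(t)\le CD^{-2/3}[\ln(1/t)]^{-1/2}. \tag{3}
$$

We construct a random auxiliary potential $u$ and estimate $\Phi(u)$ from both sides. Fix an integer $N\ge1$ and $\delta\in(0,1]$, and set

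$$
W=64^N,\quad t_1=W^{-1/2},\quad t_2=W^{-2},\quad\sigma=D\sqrt\delta,\quad\theta=\tfrac1{128}.
$$

Assume for now that $L\ge4W^2$ and $\delta W^2\ge1$.

### A. The random interface

Generation $k=0,\dots,N-1$ consists of the $8^k$ intervals of length $\ell_k=8^{-k}W$ that partition $[0,W)$. Give each interval $I$ an independent fair sign $\zeta_I$, independent of $h$. With $\eta=N^{-1/2}$ and $f_0=0$, define on each interval $I$ of generation $k$

$$
f_{k+1}(x)=f_k(x)+\eta\,\zeta_I\,\mathrm{dist}(x,\partial I).
$$

Then define the subsets of $\mathbb Z^2$

$$
A=\{(x,y):0\le x<W,\ -W\le y\le f_N(x)\},
$$

$$
R_I=\{(x,y):x\text{ in the middle half of }I,\ |y-f_k(x)|\le\eta\ell_k/8\}.
$$

These sets have four properties.

1. $R_I$ depends only on the signs of earlier generations.
2. The $R_I$ are disjoint. Moreover $R_I\subset A$ if $\zeta_I=1$, and $R_I\cap A=\emptyset$ otherwise. Indeed, on the middle half of $I$ we have $\zeta_I(f_j-f_k)\ge(\frac14-\frac1{14})\eta\ell_k>(\frac18+\frac1{64})\eta\ell_k$ for all $j>k$, while $|f_j|\le4W/7$ everywhere.
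3. Since $\eta\ell_k\ge8$, we have $|R_I|\ge\eta\ell_k^2/16$. Hence $\sum_I|R_I|^{1/2}\ge WN^{3/4}/4$.
4. The slope $f_N'(x)$ is $\eta$ times a sum of $N$ independent signs, so its mean modulus is at most 1. The mean of $|\partial A|$ is therefore at most $CW$.

Now replace each site by a $W\times W$ block, and place the figure on the torus at a uniformly random position. We keep the names $A$ and $R_I$, and denote the average over signs and position by an overline. Then

$$
Z:=\overline{\sum_I|R_I|^{1/2}}\ge\tfrac14W^2N^{3/4},\qquad\overline{|\partial A|}\le CW^2,\qquad|A|\le3W^4. \tag{4}
$$

Let $s$ be a pattern attaining $m(t_2)$. The auxiliary potential is

$$
u_x=s_x\sum_I\zeta_Ia_I\mathbf 1_{R_I}(x),\qquad a_I=\theta\sigma|R_I|^{-1/2}.
$$

### B. Lower bound

Let $\rho^0$ and $\rho^1$ be the Gibbs states for $h$ and $h+t_2s$, with mean occupations $n^0_x$ and $n^1_x$. Use $\rho^{10}$ as a trial state for the potential $h+u$, and $\rho^{01}$ for $h+t_2s$. By subadditivity, the exchange does not lower the total entropy. Adding the two variational inequalities gives

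$$
P(h+u)-P(h)\ge\sum_xu_xn^0_x+\sum_{x\in A}(u_x-t_2s_x)(n^1_x-n^0_x)-\Delta(A).
$$

Since $u$ and $A$ are independent of $h$, the disorder average yields

$$
\Phi(u)\ge\sum_{I:\,\zeta_I=1}a_I\sum_{x\in R_I}s_x\,\partial_x\Phi(t_2s)-\nu t_2|A|-\mathbb E\Delta(A).
$$

Averaging over the position turns the inner sum into $|R_I|L^{-2}\,s\cdot\nabla\Phi(t_2s)$. By convexity this is at least $|R_I|\,m(t_2)$. Property 1, Lemma 3 and (4) now give

$$
\overline{\Phi(u)}\ge\tfrac12\theta\sigma Z\,m(t_2)-CW^2. \tag{5}
$$

### C. Upper bound

Here we use that a small shift of the potential is hard to distinguish from the disorder itself, an idea also used in Refs. [9, 16].

Let $R$ be a union of $k$ disjoint $W\times W$ blocks, let $a=\theta\sigma|R|^{-1/2}$, and let $u'$ be a bounded potential vanishing on $R$. We claim that

$$
\tfrac12\sum_\pm\Phi(u'\pm as\mathbf 1_R)-\Phi(u')\le a|R|\Big[16\theta\,m(t_1)+C\delta+\frac{C\ln W}{\sqrt W}\Big]. \tag{6}
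$$

*Step 1: size of the local order.* Put $Q(v)=\sum_{x\in R}s_x\,\partial_xG(v+u')$. By convexity, and then by isolating the blocks $B$ of $R$,

$$
\pm t_1Q(h)\le G(h+u'\pm t_1s\mathbf 1_R)-G(h+u')\le\sum_BY_B^\pm+CkW\ln W.
$$

Here $Y_B^\pm=P_B(h\pm t_1s)-P_B(h)\mp\bar nt_1\sum_{x\in B}s_x$, and $P_B$ is the pressure of the isolated block. For each choice of sign the $Y_B^\pm$ are independent. The Efron-Stein inequality [17] bounds their variances by $CW^2$.

To bound their means, place at least $L^2/(4W^2)$ disjoint translates of $B$ on the torus, each carrying a copy of the pattern $\pm s|_B$. Isolating these translates and using the definition of $m$ gives

$$
\mathbb EY_B^\pm\le4t_1W^2m(t_1)+CW\ln W .
$$

Combining the two signs, we obtain

$$
\|Q\|_2:=[\mathbb EQ(h)^2]^{1/2}\le|R|\Big[8m(t_1)+\frac{C\ln W}{\sqrt W}\Big]. \tag{7}
$$

*Step 2: shifting the disorder.* A plain shift would leave the support $[-D,D]$, so we taper it with $w(y)=\min\{1,(D-|y|)/(\delta D)\}$. For $|\lambda|\le a$, set $h^\lambda_x=h_x+\lambda s_xw(h_x)$ on $R$, and $h^\lambda_x=h_x$ elsewhere.

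Since $\delta|R|\ge1$, we have $|\lambda w'|\le\frac12$, so $h_x\mapsto h_x^\lambda$ is a bijection of $[-D,D]$. Also $\mathbb Ew'=0$ and $\mathbb Ew'^2=\sigma^{-2}$. The density of $h^\lambda$ relative to $h$ therefore has second moment

$$
\prod_{x\in R}\mathbb E\frac1{1+\lambda s_xw'(h_x)}\le\Big(1+\frac{2a^2}{\sigma^2}\Big)^{|R|}\le e^{2\theta^2}\le1+4\theta^2 .
$$

By Cauchy-Schwarz, $|\mathbb EQ(h^\lambda)-\mathbb EQ(h)|\le2\theta\|Q\|_2$.

Let $\psi(\lambda)=\mathbb E[G(h^\lambda+u')-G(h)]$. Since $w(h_x)\ne1$ only with probability $\delta$,

$$
|\psi(\lambda)-\Phi(u'+\lambda s\mathbf 1_R)|\le\nu\delta a|R|,\qquad|\psi'(\lambda)-\mathbb EQ(h^\lambda)|\le\nu\delta|R| .
$$

Integrate $\psi'$ from $0$ to $\pm a$ and average the two results. The terms $\pm a\,\mathbb EQ(h)$ cancel, so the left side of (6) is at most $a(2\theta\|Q\|_2+2\nu\delta|R|)$. Together with (7), this proves (6).

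Finally, build $u$ by adding the sets $R_I$ one at a time, in order of generation. Each new set is disjoint from the previous ones and carries a fresh sign, so (6) applies at every step. Therefore

$$
\overline{\Phi(u)}\le\theta\sigma Z\Big[16\theta\,m(t_1)+C\delta+\frac{C\ln W}{\sqrt W}\Big]. \tag{8}
$$

### D. Iteration

Comparing (5) with (8), and using (4) and $\sigma\le E_0$, gives

$$
m(8^{-4N})\le\tfrac14m(8^{-N})+C\delta+C\sigma^{-1}N^{-3/4}. \tag{9}
$$

If $\delta W^2<1$, then $\sigma N^{3/4}\le E_0$ and (9) follows from $m\le\nu$. So only the condition $L\ge4\cdot8^{4N}$ is needed.

Iterate (9) along $N=1,4,16,\dots$. Because $\frac14<4^{-3/4}$, we find

$$
m(8^{-4^j})\le C(\delta+\sigma^{-1}4^{-3j/4})\qquad\text{whenever }L\ge4\cdot8^{4^j}.
$$

For $L^{-1/2}\le t\le\frac18$, take the largest $j$ with $8^{-4^j}\ge t$. Monotonicity of $m$ gives

$$
m(t)\le C\delta+C\sigma^{-1}[\ln(1/t)]^{-3/4}. \tag{10}
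$$

For $\frac18<t\le\frac12$ this bound is trivial. The choice $\delta=\min\{1,D^{-2/3}[\ln(1/t)]^{-1/2}\}$, together with $m\le\nu$, proves Proposition 4. ∎

## IV. Results and discussions

### A. Absence of solid order

**Theorem 1.** *Take either interaction and any of the three boundary conditions. For $D>0$, $T\ge0$ and $L\ge4$, with probability at least $1-L^{-2}$,*

$$
\max_{q\ne0}S(q)\le\frac{C}{D^{4/3}\ln L}. \tag{11}
$$

*In particular, $\max_{q\ne0}S(q)\to0$ almost surely as $L\to\infty$.*

*Proof.* Let $s$ be one of the at most $4L^2$ patterns $\pm\cos q\cdot x$ and $\pm\sin q\cdot x$ with $q\ne0$. Then $\sum_xs_x=0$. Set $t=L^{-1/2}$, and choose $\tau\in[t/(2E_0),t/E_0]$ with $\beta/\tau$ an integer.

Apply Lemma 2 to $X=t\,s\cdot n$ with $\chi_b=t$. By Lemma 1, the enhanced hopping changes the pressure by at most $C\tau tL^2\le CL$. Passing to periodic boundary conditions changes it by at most $CL\ln L$.

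The periodic difference $P(h+ts)-P(h)$ has mean $\Phi(ts)\le tL^2m(t)$, and each $h_x$ affects it by at most $4\nu D$. By McDiarmid's inequality [17], with probability at least $1-L^{-2}$ it exceeds its mean by at most $CL\sqrt{\ln L}$ for all the patterns at once. On that event,

$$
\langle e^{\tau t(s\cdot n-y_0)}\rangle\le1,\qquad y_0=L^2m(t)+CL^{3/2}\ln L .
$$

Since $\tau t\ge c/L$, the observable $s\cdot n$ exceeds $y_0+y$ with probability at most $e^{-cy/L}$. Its positive part thus has second moment at most $2y_0^2+CL^2$. Summing over the four patterns at a given $q$ gives

$$
S(q)\le Cm(L^{-1/2})^2+C(\ln L)^2/L .
$$

Proposition 4 yields (11), and the Borel-Cantelli lemma gives the last statement. ∎

### B. DS-BG crossover length

We now show that $D^{4/3}\ln L$ is the correct scaling variable. Consider the $V_1$-$V_2$ model with

$$
2V_2<V_1,\qquad4V_2<\mu<\min\{1,4V_1\}. \tag{12}
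$$

For the couplings of Ref. [2], this is $0<\mu<0.8$ when $(V_1,V_2)=(0.2,0)$, and $0.283<\mu<0.8$ when $(V_1,V_2)=(0.2,0.0707)$. In this subsection, constants may depend on $V_1$, $V_2$ and $\mu$.

**Theorem 2.** *Assume (12) and the pinned boundary condition. There are $c,J_0,T_0>0$ such that, for $J\le J_0$, $T\le T_0$ and even $L$ with $4\le L\le\exp(cD^{-4/3})$, we have $S(\pi,\pi)\ge\frac15$ with probability at least $1-L^{-2}$.*

Let $\xi$ be the smallest even $L\geq 4$ at which $S(\pi,\pi)<\frac15$ with probability at least $\frac12$. In this regime, Theorems 1 and 2 give

$$
\exp(cD^{-4/3})\le\xi\le\exp(CD^{-4/3}). \tag{13}
$$

The proof combines Dobrushin's shift [18] with the Ding-Zhuang idea of transforming the disorder along with the configuration [11]. Classical versions of this combination appear in Refs. [12, 19], and a different quantum Peierls argument is given in Ref. [20]. Here Lemma 2 controls the quantum fluctuations.

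*Proof.* **Contours.** Up to a constant, the diagonal part of $H(0)$ is a sum over plaquettes of

$$
E_p=\tfrac14\sum_{x\in p}\big[\tfrac12n_x(n_x-1)-\mu n_x\big]+\tfrac{V_1}2\sum_{\text{sides}}n_xn_y+V_2\sum_{\text{diagonals}}n_xn_y+\tfrac\mu2-V_2 .
$$

Call $p$ *good, of type $\pm$,* if $n=n^\pm$ on $p$, and *bad* otherwise. Good plaquettes have $E_p=0$. Bad plaquettes with zero, one, two, three or four bosons on distinct sites have, respectively,

$$
E_p=\tfrac\mu2-V_2,\quad\tfrac\mu4-V_2,\quad\tfrac{V_1}2-V_2,\quad V_1-\tfrac\mu4,\quad2V_1+V_2-\tfrac\mu2 .
$$

All of these are positive by (12). Adding a boson to a site with $n_x\ge1$ raises $E_p$ by at least $(n_x-\mu)/4$. So there is $g>0$ such that

$$
E_p\ge g\Big(1+\sum_{x\in p}n_x^2\Big)\quad\text{for every bad }p. \tag{14}
$$

A *contour* $\Gamma$ is a maximal set of bad plaquettes connected through shared sites. Its *collar* consists of the good plaquettes touching it, and we call all remaining plaquettes *outer*.

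We use the standard contour geometry [21, Ch. 7]. In each edge-connected component of the complement of $\Gamma$, the collar has a single type, and we include these types in the data of $\Gamma$. If $n_x\ne n_x^+$, then $x$ lies on or inside a contour with exterior type $+$. There are at most $C^k$ such contours with $|\Gamma|=k$.

Fix such a contour, and introduce the following sets of sites.

- $B$ consists of the sites of $\Gamma$ and of its collar.
- $A$ and $O$ consist of the sites of the components of type $-$ and $+$, respectively. They are disjoint, and $A\subset\Lambda$.
- $F$ consists of the sites outside $B$ that share a plaquette with $B$.

The sizes $|B|$, $|F|$ and $|\partial A|$ are at most $C|\Gamma|$. Let $n^*$ be the occupations that the types prescribe on the collar. Let $h^A$ be obtained from $h$ by shifting each maximal horizontal run of $A$ cyclically one step to the right, and put $\Xi(A)=P(h^A)-P(h)$.

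**Erasing a contour.** Let $\varepsilon$ be small, and assume $D\le\varepsilon$ and $T\le g$. Define

$$
X=g\,\#\{p\in\Gamma:p\text{ is bad}\}-\kappa\,\#\{\text{collar sites }x:n_x\ne n_x^*\},
$$

where $\kappa$ is chosen below. When $\Gamma$ occurs, $X=g|\Gamma|$.

For an *arbitrary* configuration $n$, define $n'$ as follows. Keep $n$ on $O\setminus B$, translate $n$ on $A\setminus B$ by $e_1$, and put $n^+$ everywhere else. The $5\times5$ square centered at a site of $A\setminus B$ lies in $A$, and likewise for $O$. So the two pieces share no plaquette before or after the translation. Since the translation turns $n^-$ into $n^+$,

$$
\sum_pE_p(n')=\sum_{p\text{ outer}}E_p(n^\circ),
$$

where $n^\circ$ is $n$ with the collar sites reset to $n^*$.

For an outer plaquette, $E_p(n^\circ)-E_p(n)$ vanishes unless $p$ contains a collar site with $n_x\ne n^*_x$. In that case it is at most

$$
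C\Big(1+\sum_{y\in p\setminus B}n_y\Big)\le\frac{C'}{\varepsilon}+\varepsilon\sum_{y\in p\setminus B}n_y^2 .
$$

Take $\kappa=4C'/\varepsilon$, and apply (14) on $\Gamma$ and its collar. This gives

$$
\sum_pE_p(n)-X\ge\sum_pE_p(n')+g\sum_{x\in B}n_x^2\mathbf 1_{n_x\ge2}-4\varepsilon\sum_{y\in F}n_y^2 .
$$

In Lemma 2 we may take $\chi_b=4g+\kappa$ on bonds touching $B$, and $\chi_b=0$ elsewhere. Suppose that $Je^{\tau(4g+\kappa)}\le\varepsilon$. The hopping on each bond touching $B$ is then at least $-\varepsilon(n_x^2+n_y^2)$. With all sums restricted to $\Lambda$, we obtain the operator inequality

$$
\tilde H-X\ge\sum_{x\in B}n_x^2\big(g\mathbf 1_{n_x\ge2}-5\varepsilon\big)+H'-8\varepsilon\sum_{y\in F}n_y^2. \tag{15}
$$

Here $H'$ acts on $\Lambda\setminus B$. It consists of $\sum_pE_p(n')$ and the hopping and disorder terms within $\Lambda\setminus B$.

We bound the pressure of the right side of (15) term by term.

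- For $\varepsilon\le g/10$, each site of $B$ has partition function at most $3e^{5\beta\varepsilon}$. The first term thus contributes at most $C(\varepsilon+T)|\Gamma|$.
- For $\varepsilon\le1/32$, Lemma 1 shows that the last term changes the pressure by at most $C\varepsilon|\Gamma|$.
- After the sites of $A\setminus B$ are translated, $H'$ is the compression of $H(h^A)$ to the states frozen to $n^+$ on the remaining $|B\cap\Lambda|$ sites, up to a constant of modulus at most $D|B|$. Compression lowers the partition function, so $P(H')\le P(h^A)+C\varepsilon|\Gamma|$.

Lemma 2 and Markov's inequality now give

$$
\langle\mathbf 1_{\Gamma\text{ occurs}}\rangle\le\exp\big\{-\tau\big[(g-C_1\varepsilon-C_1T)|\Gamma|-\Xi(A)\big]\big\}, \tag{16}
$$

with $C_1$ independent of $\varepsilon$ and $\tau$.

**The disorder term.** For any $A,A'\subset\Lambda$, the permutations defining $h^A$ and $h^{A'}$ differ at no more than $3|A\triangle A'|$ sites. Indeed, at such a site $x$, either $x$ or $x-e_1$ lies in $A\triangle A'$, or $x$ begins runs of different lengths in the two sets. In the last case, the site just beyond the shorter run lies in $A\triangle A'$ and determines $x$.

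On these sites, $h^A$ and $h^{A'}$ list the same independent variables in different orders. Conditionally on the other variables, $\Xi(A)-\Xi(A')$ therefore has mean zero. McDiarmid's inequality gives

$$
\Pr\big(|\Xi(A)-\Xi(A')|>y\big)\le2\exp\big[-cy^2/(D^2|A\triangle A'|)\big]. \tag{17}
$$

We use two known results about $\omega(A)=\sum_{x\in A}\omega_x$, where the $\omega_x$ are independent standard Gaussians.

1. The maximum of $|\omega(A)|/|\partial A|$ over connected $A\subset\Lambda$ has mean at most $C(\ln L)^{3/4}$ [10, 13]. Both $\omega(A)$ and $|\partial A|$ add over components, so the same bound holds over all nonempty $A$.
2. Let $\mathcal A$ be a family of sets containing $\emptyset$, of diameter $d$ in the metric $|A\triangle A'|^{1/2}$. By Talagrand's comparison theorem [22, Secs. 8.5, 8.6], (17) implies $\max_{\mathcal A}\Xi\le CD(\mathbb E\max_{\mathcal A}\omega+yd)$ with probability at least $1-2e^{-y^2}$.

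Apply these to $\mathcal A=\{A:|\partial A|\le k\}$, for which $d\le k$. Take $y=3(\ln L)^{3/4}$ and a union bound over $k\le4L^2$. With probability at least $1-L^{-2}$,

$$
\Xi(A)\le CD(\ln L)^{3/4}|\partial A|\quad\text{for all }A\subset\Lambda. \tag{18}
$$

**Choice of parameters.** First fix $\varepsilon$ with $C_1\varepsilon\le g/8$. Next fix a large $\tau_0$, and set

$$
T_0=\min\{g,\ g/(8C_1),\ 1/\tau_0\},\qquad J_0=\varepsilon e^{-2\tau_0(4g+\kappa)}.
$$

Choose $\tau\in[\tau_0,2\tau_0]$ with $\beta/\tau$ an integer. If $c$ is small, then $L\le\exp(cD^{-4/3})$ forces $D\le\varepsilon$, and (18) gives $\Xi(A)\le g|\Gamma|/4$ for every contour.

By (16), at each site the thermal probability that $n_x\ne n_x^+$ is at most $p_0=\sum_{k\ge1}C^ke^{-\tau_0gk/2}$. Lemma 1 then gives $|\langle n_x\rangle-n_x^+|\le(\nu+1)\sqrt{p_0}$. For large $\tau_0$,

$$
S(\pi,\pi)\ge\big[\tfrac12-(\nu+1)\sqrt{p_0}\big]^2\ge\tfrac15 .\qquad∎
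$$

### C. Spin systems with Gaussian disorder

Sec. III used little that is specific to bosons, and Gaussian disorder needs no taper.

**Theorem 3.** *Consider a classical or quantum spin system on $\mathbb Z^2$ with a finite single-site space and a translation-invariant finite-range interaction. Couple independent centered Gaussian fields of variance $D^2\le E_0^2$ to finitely many on-site observables. Let $o_x$ be one of them, and let $\bar o_L$ be its disorder-averaged value on the torus. Then for $L\ge4$ and all temperatures,*

$$
\mathbb E\,\sup\Big|L^{-2}\sum_{x\in\Lambda}\langle o_x\rangle-\bar o_L\Big|\le\frac{C}{D(\ln L)^{3/4}} .
$$

*The supremum is over all frozen exterior configurations, and $C$ depends only on $E_0$, the interaction and the observables.*

*Proof.* Repeat Sec. III with $o_x$ in place of $n_x$, keeping the other fields in the disorder average. All operators are bounded. So Lemma 3 and the consequences of Lemma 1 hold for arbitrary fields, with boundary costs linear in the perimeter.

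In Step 2 of Sec. III C, take $w\equiv1$ and $\sigma=D$. The relative density then has second moment $\exp(\lambda^2\sum_{x\in R}s_x^2/D^2)\le e^{\theta^2}$, and the errors proportional to $\delta$ are absent. Thus (10) becomes $m(t)\le CD^{-1}[\ln(1/t)]^{-3/4}$.

For every boundary condition, convexity gives

$$
\pm t\sum_x(\langle o_x\rangle-\bar o_L)\le G(h\pm t)-G(h)+CL .
$$

The right side does not depend on the boundary condition. Its mean is at most $tL^2m(t)+CL$, and its standard deviation is at most $CL$ by the Efron-Stein inequality. Taking $t=L^{-1/2}$ completes the proof. ∎

For this class, Theorem 3 replaces the rate $(\ln\ln L)^{-1/4}$ of Ref. [9], whose setting also includes inhomogeneous systems and multi-site observables. In the random-field Potts model, it shows that the boundary influence on the color densities falls below any fixed level by $L=\exp(CD^{-4/3})$. This is the spatially averaged form of the upper bound expected in Ref. [10].

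## V. Conclusions

The two-dimensional extended Bose-Hubbard model with on-site disorder has no phase with a Bragg peak, whether the dipolar interaction is truncated or not. The structure factor vanishes in the thermodynamic limit on both sides of the DS-BG line of Ref. [2], and also in the supersolid region. The DS is therefore a finite-size regime. A percolation threshold of unit-occupancy domains may still exist, but it cannot mark the loss of diagonal long-range order. At strong coupling the solid persists up to the length (13), which grows so fast at weak disorder that a finite sample can appear fully ordered.

The constants are not optimized, so we do not locate $\xi$ numerically for the parameters of Ref. [2]. The lower bound is proved for truncated interactions with a pinned boundary. For $L\gg\xi$, the true decay of $S(q)$ may be much faster than (11). Our results make no statement about the superfluid stiffness.
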